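\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bbW}{\mathbb{W}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\nub}{\overline{\nu}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Refraction and barrier strategies are optimal up to one claim]{Refraction and barrier strategies are optimal up to one claim in the optimal dividends problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dividend payments, refraction strategies, barrier strategies, Parisian ruin, spectrally negative L\'evy process, uniform error bounds}

\begin{abstract}
In de Finetti's problem for a spectrally negative L\'evy process, refraction and barrier strategies are optimal under shape conditions on the L\'evy measure, but not in general. We bound what they can lose, without any shape condition. First, an explicit strategy of this type, started with additional capital at most equal to the largest mean excess of the claims, does at least as well as every admissible strategy. This holds for every drift, volatility, discount rate, bound on the dividend rate and Parisian rate. Second, in the classical singular problem, a single barrier strategy is within a universal multiple of $(\text{fourth cumulant}/\text{variance})^{1/2}$ of the value function, for every initial capital. The first bound is sharp up to a factor $\log 2$. In the second one, the fourth moment cannot be replaced by a lower one.
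\end{abstract}

\maketitle

\section{Introduction}

Since the work of Avram, Palmowski \& Pistorius \cite{APP07}, research on de Finetti's problem \cite{dF57} for spectrally negative L\'evy processes (SNLPs) has been driven by one question: is it enough to pay dividends above a single level? For unrestricted payments, Loeffen \cite{L08} proved that a barrier strategy is optimal when the L\'evy density is completely monotone. This was relaxed to a log-convex density by Kyprianou, Rivero \& Song \cite{KRS10}, and to a log-convex tail by Loeffen \& Renaud \cite{LR10}. For payments at a bounded rate, Kyprianou, Loeffen \& P\'erez \cite{KLP12} proved that a refraction strategy is optimal under complete monotonicity. The corresponding results for Parisian ruin with exponential delays are due to Renaud \cite{R19} and to Locas \& Renaud \cite{LocR}. Conditions on the shape of the claim distribution remain central in the most recent work on related problems \cite{LP26,M26}.

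Some condition is needed. With Erlang claims of order two, it can already happen that no barrier strategy is optimal \cite{AM05} and that no refraction strategy is optimal \cite{KLP12}. One is then led to band strategies, whose levels are found recursively \cite{APP15} or by numerical search \cite{AG23}. Moreover, the known conditions leave out much of actuarial practice. The tail is not log-convex for claims subject to a policy limit, for gamma or Weibull claims with shape parameter above one, or for lognormal claims.

For these models, the relevant question is how much is lost by using a single level. This is not a perturbation question: the value function is of order $1/q$ when the discount rate $q$ is small, and a wrong decision rule is applied over and over until ruin. In this paper, we show that the loss is nevertheless bounded by the size of one claim, suitably measured, uniformly in all the other parameters.

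\subsection{Model, control problem and main results}

The uncontrolled surplus $X$ is an SNLP, with non-monotone paths, with respect to a filtration satisfying the usual conditions. Its Gaussian coefficient is $\sigma\geq0$ and its L\'evy measure $\nu$ lives on $(0,\infty)$. We assume throughout that $\int z^4\nu(\dd z)<\infty$, and we set
\[
\mu=\E[X_1-X_0],\qquad \nub(y)=\nu(y,\infty),\qquad N(y)=\int_y^\infty\nub(z)\,\dd z .
\]
If $X$ has paths of bounded variation (BV), its premium rate is $c=\mu+N(0)$. If $\sigma=0$ and $\nub(0)<\infty$, we call $X$ a Cram\'er--Lundberg process.

Fix a discount rate $q>0$, a Parisian rate $p\in(0,\infty]$ and a maximal dividend rate $K\in(0,\infty]$. As usual, if $K$ is finite and $X$ has paths of BV, we assume that $K<c$. An admissible strategy $\pi$ is an adapted, nondecreasing and right-continuous process $L$, with $L_{0-}=0$, such that the controlled surplus $U=X-L$ satisfies $\int\ind_{\{U_t<0\}}\dd L_t=0$. If $K<\infty$, we also require $L_t=\int_0^tl_s\,\dd s$ with $0\leq l_s\leq K$. The performance function and the value function are
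\[
V_\pi(x)=\E_x\left[\int_{[0,\infty)}\exp\Big(-qt-p\int_0^t\ind_{\{U_s<0\}}\dd s\Big)\dd L_t\right],\qquad V(x)=\sup_\pi V_\pi(x),
\]
where $\infty\cdot0=0$. For $p<\infty$, this is the value of the dividends paid until Parisian ruin with exponential delays of rate $p$; see \cite{R19,LocR}. For $p=\infty$, payments stop after the classical ruin time $\tau=\inf\{t\geq0:U_t<0\}$. Thus the problems of \cite{APP07,KLP12,R19,LocR} are all included.

The \emph{threshold strategy} $\pi_b$ at level $b\geq0$ is the refraction strategy $\dd L_t=K\ind_{\{U_t>b\}}\dd t$ if $K<\infty$, which is well defined by \cite[Theorem~1]{KL10}. It is the barrier strategy $L_t=(\sup_{s\leq t}X_s-b)^+$ if $K=\infty$. Its performance function is denoted by $V_b$.

The mean excess function of the claims is $N(y)/\nub(y)$, defined for those $y>0$ with $\nub(y)>0$. Let $m_+$ be its supremum, with $m_+=0$ if $\nu=0$. Let $m_-$ be its infimum if $X$ is a Cram\'er--Lundberg process, and let $m_-=0$ otherwise. Set
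\[
\delta=m_+-m_- .
\]

\begin{thm}\label{main1}
Assume that $m_+<\infty$. For all $q$, $p$ and $K$, there is a threshold $b\geq0$ such that
\[
V(x)\leq V_b(x+\delta)\quad\text{for all }x\geq0,\qquad\text{and}\qquad V(x)\leq V_b(x)+\delta\quad\text{for all }x\geq b.
\]
\end{thm}

The threshold is explicit; see Theorem~\ref{full}. If the claims are bounded by $M$, then $\delta\leq M$. If they have an increasing failure rate, then $\delta$ is at most the mean claim. In the Erlang counterexamples mentioned above, $\delta$ is half of the mean claim. We also have $m_+<\infty$ for phase-type claims and for gamma, inverse Gaussian and tempered stable L\'evy measures. Finally, $\delta=0$ for Brownian motion and for the Cram\'er--Lundberg model with exponential claims, so exact optimality is recovered in these two cases.

The condition $m_+<\infty$ forces $\nub$ to decay exponentially. For the classical singular problem, our second result allows heavy tails, and it gives an additive bound for every initial capital.

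\begin{thm}\label{main2}
There is a universal constant $C$ with the following property. If $K=p=\infty$, then for every $X$ and every $q>0$ there is a barrier $b\geq0$ such that
\[
\sup_{x\geq0}\big(V(x)-V_b(x)\big)\leq C\left(\frac{\int z^4\nu(\dd z)}{\sigma^2+\int z^2\nu(\dd z)}\right)^{1/2}.
\]
\end{thm}

For compound Poisson claims distributed as $Y$, the right-hand side is at most $C(\E Y^4/\E Y^2)^{1/2}$, whatever the premium, the claim frequency, the volatility and the discount rate. By analogy with the Berry--Esseen theorem, one might expect a third moment to be enough. It is not.

\begin{thm}\label{main3}
Let $K=p=\infty$.
\begin{enumerate}
\item If $0\leq\gamma<\log2$, the first assertion of Theorem~\ref{main1} is false with $\gamma\delta$ in place of $\delta$.
\item If $2<k<4$, Theorem~\ref{main2} is false, for every $C$, if its bound is replaced by
\[
C\left(\frac{\int z^k\nu(\dd z)}{\sigma^2+\int z^2\nu(\dd z)}\right)^{1/(k-2)}.
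\]
\end{enumerate}
\end{thm}

\subsection{Contributions and outline of the paper}

The closest earlier result that we know of is due to Cohen \& Young \cite{CY21}. For a Cram\'er--Lundberg model with claim frequency multiplied by $n$ and claim sizes divided by $\sqrt n$, they show that the optimal Brownian barrier is $O(n^{-1/2})$-optimal as $n\to\infty$, the other parameters being fixed. Our bounds give the same rate for our thresholds. However, they are not asymptotic, they are uniform in the parameters, and they hold when the model is far from Brownian. Error bounds for a different criterion, exponential utility in a Brownian model, can be found in \cite{EK23}.

The function $u$ of Section~\ref{sec:threshold} is, apart from boundary cases, the value function of the problem with capital injections solved in \cite{APP07} and \cite{PYY18}. The idea of tuning the cost of injections in order to compare the two problems comes from L{\o}kka \& Zervos \cite{LZ08}; see also \cite{AGR19}. The new steps are the following:
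\begin{itemize}
\item in Theorem~\ref{full}, for a suitable cost, both $V$ and $V_b$ are enclosed between $u-\delta u'$ and $u$;
\item in Lemma~\ref{lem:deficit}, the deficit at ruin is controlled simultaneously for all strategies, in the spirit of Lorden's inequality \cite{Lo70};
\item in Proposition~\ref{hard}, we show that, for a profitable company, the usual candidate barrier can violate the optimality conditions only on a window of length $O(\sqrt{\mu/q})$, and that this costs $O(1)$.
\end{itemize}
Theorem~\ref{main2} is proved only for $K=p=\infty$, and the constant $C$ given by the proof is large.

Section~\ref{sec:prelim} collects the required facts about scale functions. In Section~\ref{sec:threshold}, we select the threshold and construct $u$. Section~\ref{sec:verif} contains a verification lemma and the proof of Theorem~\ref{main1}. Theorem~\ref{main2} is proved in Section~\ref{sec:fourth} and the appendix, and Theorem~\ref{main3} in Section~\ref{sec:sharp}.

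\section{Preliminary results}\label{sec:prelim}

Derivatives evaluated at a point are right derivatives.

\subsection{Spectrally negative L\'evy processes}

The Laplace exponent of $X$ is
\[
\psi(\lambda)=\mu\lambda+\frac{\sigma^2}2\lambda^2+\int(e^{-\lambda z}-1+\lambda z)\nu(\dd z)=\mu\lambda+\lambda^2\Big(\frac{\sigma^2}2+\int_0^\infty e^{-\lambda y}N(y)\dd y\Big).
\]
Let $\Phi$, $\theta$ and $\Phi_K$ be the positive solutions of $\psi(\lambda)=q$, $\psi(\lambda)=p+q$ and $\psi(\lambda)-K\lambda=q$, respectively. If $p=\infty$, we set $1/\theta=0$ and $e^{-\theta y}=0$ for all $y\geq0$. By strict convexity, $1/\Phi>\mu/q$.

Extend $N$ by zero on $(-\infty,0)$. For a locally bounded function $g$ with at most linear growth at $-\infty$, define the distribution
\[
\Gamma g=\mu g'+\big(\tfrac{\sigma^2}2g+N*g\big)''.
\]
The operator $\Gamma$ commutes with mollification. On an open set where $g'$ is locally absolutely continuous, Taylor's formula shows that it is given almost everywhere by the usual expression
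\begin{equation}\label{gen}
\Gamma g(x)=\mu g'(x)+\frac{\sigma^2}2g''(x)+\int\big(g(x-z)-g(x)+zg'(x)\big)\nu(\dd z).
\end{equation}
We say that $g$ is a \emph{supersolution} if, as distributions,
\begin{equation}\label{hjb}
(\Gamma-q)g+l(1-g')\leq0\quad\text{on }(0,\infty),\quad\text{for every finite constant }l\in[0,K].
\end{equation}
For $K=\infty$, this means that $(\Gamma-q)g\leq0$ and $g'\geq1$ on $(0,\infty)$. We always mollify to the right: $g_\varepsilon(x)=\int g(x+\varepsilon s)\zeta(s)\dd s$, where $\zeta$ is a smooth probability density supported in $[1,2]$.

\subsection{Scale functions and their convexity properties}

The $q$-scale function $W$ vanishes on $(-\infty,0)$, is continuous on $[0,\infty)$ and has Laplace transform $1/(\psi-q)$. Let $\bbW$ be the $q$-scale function of $X_t-Kt$, and let $Z(x)=1+q\int_0^xW(y)\dd y$. By Laplace inversion, $(\Gamma-q)W$ and $(\Gamma-q)\bbW-K\bbW'$ are both equal to the Dirac mass at $0$. We use the following standard facts; see \cite{KKR12} and \cite[Chapter~8]{K14}.
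\begin{itemize}
\item[(W1)] $W(0)=1/c$ in the BV case and $W(0)=0$ otherwise. Also, $W'(0)$ equals $2/\sigma^2$ if $\sigma>0$, equals $(q+\nub(0))/c^2$ in the Cram\'er--Lundberg case, and is infinite otherwise.
\item[(W2)] $W$ is log-concave on $(0,\infty)$. The ratio $\rho=W/W'$ is right-continuous and nondecreasing on $[0,\infty)$, with limit $1/\Phi$.
\item[(W3)] If $\sigma>0$, then $W\in C^2(0,\infty)$ \cite{CKS11}.
\item[(W4)] $W_\Phi(x)=e^{-\Phi x}W(x)$ is the renewal function of a killed subordinator. In particular, it is nondecreasing and subadditive. Its limit is $1/\psi'(\Phi)$.
\end{itemize}
Integrating the equation for $W$ gives, first,
\begin{equation}\label{once}
\frac{\sigma^2}2W'(x)+\int_0^\infty\big(W(x)-W(x-y)\big)\nub(y)\dd y+\mu W(x)=Z(x).
\end{equation}
By right-continuity, this holds for every $x>0$, and also for $x=0$ in the Cram\'er--Lundberg case. Second, for every $r\in\R$,
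\begin{equation}\label{harm}
(\Gamma-q)\Big(\int_0^{\,\cdot}(Z-qrW)(y)\dd y\Big)=\mu-qr\quad\text{on }(0,\infty).
\end{equation}

\subsection{Fluctuation identities}

Set $\rho_\infty=\rho$ and, for $K<\infty$,
\[
\rho_K(b)=\frac{\int_b^\infty e^{-\Phi_Ky}W(y)\dd y}{\int_b^\infty e^{-\Phi_Ky}W'(y)\dd y},\qquad b\geq0 .
\]
This is an average of $\rho$ over $(b,\infty)$. It is continuous and nondecreasing, with limit $1/\Phi$.

Let $\varphi_b(x)=\E_x[e^{-q\tau}]$ under $\pi_b$. This function is positive. It is also nonincreasing, because two controlled paths driven by the same noise cannot cross. With $\chi=Z-q\rho_K(b)W$, we have $\varphi_b=\chi$ on $(-\infty,b]$, and for $x\geq b$
\begin{equation}\label{phi}
\varphi_b(x)=\chi(b)\quad(K=\infty),\qquad \varphi_b(x)=\chi(x)+K\int_b^x\bbW(x-y)\chi'(y)\dd y\quad(K<\infty);
\end{equation}
see \cite[Theorem~8.10]{K14} and \cite[Theorem~5(ii)]{KL10}.

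If $K=\infty$, then $V_b(x)=x-b+V_b(b)$ for $x\geq b$. If $K=p=\infty$, then $V_b(x)=W(x)/W'(b)$ for $x\leq b$ \cite{APP07}. If $p<\infty$, set $Z_{q,p}(x)=e^{\theta x}\big(1-p\int_0^xe^{-\theta y}W(y)\dd y\big)$. Then $V_b=V_b(0)Z_{q,p}$ on $(-\infty,b]$. For $K=\infty$ we have $V_b(0)=1/Z_{q,p}'(b)$ \cite{R19}, while for $K<\infty$ and $x\geq b$ we have \cite[Proposition~3.1]{LocR}
\[
V_b(x)=V_b(0)Z_{q,p}(x)+K\int_b^x\bbW(x-y)\big(V_b(0)Z_{q,p}'(y)-1\big)\dd y .
\]
Note that $\varphi_b(0)=1$ occurs in only two situations: when $X$ has paths of unbounded variation, in which case $\bbW(0)=0$, and when $K=\infty$, $b=0$ and $\nub(0)=\infty$. In both, the formulas above give $V_b'(0)=V_b(0)Z_{q,p}'(0)$. Hence
\begin{equation}\label{slope}
p<\infty\ \text{ and }\ \varphi_b(0)=1\quad\Longrightarrow\quad V_b'(0)\leq\theta V_b(0).
\end{equation}

\section{Threshold strategies}\label{sec:threshold}

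For $\ell\geq0$, define the threshold
\begin{equation}\label{defb}
b(\ell)=\inf\Big\{y\geq0:\rho_K(y)\geq\frac\mu q-\ell\Big\}.
\end{equation}
It is finite because $1/\Phi>\mu/q$. The next proposition expresses that $\pi_{b(\ell)}$ is optimal when a suitable affine amount, vanishing at $-\ell$, is received at classical ruin. It adapts the constructions of \cite{APP07,PYY18} to our parametrization.

\begin{prop}\label{prop:u}
Let $\ell\geq0$ and $b=b(\ell)$. There exist $\beta>0$ and a Lipschitz increasing function $u$ on $\R$ such that:
\begin{enumerate}
\item[(a)] $u(x)=\beta(\ell+x)$ for $x\leq0$, and $u$ is concave on $[0,\infty)$;
\item[(b)] $u'\geq\beta\varphi_b$ on $[0,\infty)$ and $u'(b)\leq1$; moreover, $u'(0)=\beta$ if $\varphi_b(0)=1$;
\item[(c)] $u$ is a supersolution;
\item[(d)] under $\pi_b$, we have $u(x)=\E_x\big[\int_{[0,\tau]}e^{-qt}\dd L_t+e^{-q\tau}u(U_\tau)\ind_{\{\tau<\infty\}}\big]$ for all $x\geq0$.
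\end{enumerate}
\end{prop}

\begin{proof}
Set $r=\mu/q-\ell$, so that $\rho_K(b)\geq r$. We first construct $u$ and prove (a)--(c).

\emph{Case 1: $K<\infty$.} Define
\begin{equation}\label{uK}
\frac1\beta=\varphi_b(b)+\frac qK\big(\rho_K(b)-r\big),\qquad u(x)=\beta\Big(\ell+\int_0^x\varphi_b(y)\dd y\Big).
\end{equation}
Then (a) and (b) hold. Let $j=(\chi-\chi(b))\ind_{(b,\infty)}$. By \eqref{phi}, $\int_0^x\varphi_b=\int_0^x\chi+K(\bbW*j)(x)$. The equation for $\bbW$ gives
\[
(\Gamma-q)(\bbW*j)=j+K(\bbW*j)'=\big(\varphi_b-\varphi_b(b)\big)\ind_{(b,\infty)} .
\]
Together with \eqref{harm}, this yields, on $(0,\infty)$,
\[
(\Gamma-q)u=\beta q\big(r-\rho_K(b)\big)+\beta K\big(\varphi_b-\varphi_b(b)\big)\ind_{(b,\infty)}=K(u'-1)\ind_{(b,\infty)},
\]
where the last equality holds because either $b=0$ or $\rho_K(b)=r$. Since $u'(b)\leq1$, with equality if $b>0$, concavity shows that the right-hand side is $-K(1-u')^+$. This proves (c).

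\emph{Case 2: $K=\infty$ and $\rho(b)>0$.} Let $f(x)=\ell+\int_0^x(Z-qrW)(y)\dd y$. By \eqref{harm}, $(\Gamma-q)f=0$ on $(0,\infty)$. As $f''=qW'(\rho-r)$, the function $f$ is concave on $[0,b]$ and convex on $[b,\infty)$. Also, $f'\geq\varphi_b>0$ on $(-\infty,b]$. Define
\begin{equation}\label{uinf}
\beta=1/f'(b),\qquad u(x)=\beta f(x\wedge b)+(x-b)^+ .
\end{equation}
Then (a) and (b) hold, $u'\geq1$ on $[0,\infty)$, and $(\Gamma-q)u=0$ on $(0,b)$.

Above $b$, we use the comparison argument of \cite{L08}. Fix $x>b$ and let $g=u-f/f'(x)$. Then $g'\geq0$ on $(-\infty,x]$, $g'(x)=0$, $g''(x)\leq0$ and $g(x)\geq g(0)\geq0$. By \eqref{gen}, $(\Gamma-q)u(x)=(\Gamma-q)g(x)\leq0$ for almost every $x>b$. This proves (c).

\emph{Case 3: $K=\infty$ and $\rho(b)=0$.} Then $b=0$, $r\leq0$ and $\tau=0$ almost surely. Take $\beta=1$ and $u(x)=\ell+x$. Since $(\Gamma-q)u(x)=q(r-x)$, all four assertions hold.

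It remains to prove (d) in Cases 1 and 2. In Case 2 we may assume that $x\leq b$, so $L$ is continuous in both cases. The first two derivatives of $u_\varepsilon$ are bounded, $X$ has finite variance, and $0\leq U\leq X$ before $\tau$. It\^o's formula therefore gives
\[
u_\varepsilon(x)=\E_x\Big[e^{-q\tau}u_\varepsilon(U_\tau)\ind_{\{\tau<\infty\}}+\int_0^\tau e^{-qt}u_\varepsilon'(U_t)\dd L_t-\int_0^\tau e^{-qt}(\Gamma-q)u_\varepsilon(U_t)\dd t\Big].
\]
As $\varepsilon\downarrow0$, the functions $u_\varepsilon'$ and $(\Gamma-q)u_\varepsilon$ converge to the right limits of $u'$ and $(\Gamma-q)u$. The convergence is bounded on $[0,\infty)$ in Case 1 and on $[0,b]$ in Case 2. The equations above now give (d), provided that the time spent at $b$ does not contribute. This time is zero except in Case 2 with paths of BV. There, $\Gamma$ is a first-order operator and $u-\beta f$ is a $C^1$ function vanishing on $(-\infty,b]$, so $(\Gamma-q)u(b+)=0$.
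\end{proof}

\section{Verification of near-optimality}\label{sec:verif}

The following form of the standard verification lemma requires no smoothness.

\begin{lem}\label{lem:verif}
Let $g\colon\R\to[0,\infty)$ be a nondecreasing and right-continuous supersolution. If $p<\infty$, assume also that $(\Gamma-q-p)g\leq0$ on $\R$, as a distribution. Then $V\leq g$ on $[0,\infty)$.
\end{lem}

\begin{proof}
The smooth function $g_\varepsilon$ satisfies \eqref{hjb} at every point of $[0,\infty)$. If $p<\infty$, it also satisfies $(\Gamma-q-p)g_\varepsilon\leq0$ everywhere. Let $\pi$ be admissible, and let $\Lambda_t=\exp(-qt-p\int_0^t\ind_{\{U_s<0\}}\dd s)$. Dividends move the surplus only within $[0,\infty)$. By It\^o's formula, the process
\[
\Lambda_tg_\varepsilon(U_t)+\int_{[0,t]}\Lambda_s\,\dd L_s ,
\]
stopped at $\tau$ if $p=\infty$, is thus a nonnegative local supermartingale whose initial value is at most $g_\varepsilon(x)$. Hence $V_\pi(x)\leq g_\varepsilon(x)$. Let $\varepsilon\downarrow0$.
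\end{proof}

Set $\ell_\pm=m_\pm+1/\theta$, so that $\ell_+-\ell_-=\delta$. The mean excess function enters the proof only through the next lemma.

\begin{lem}\label{lem:excess}
Assume that $m_+<\infty$. For $y>0$, and also for $y=0$ in the Cram\'er--Lundberg case,
\[
\ell_-\int_{(y,\infty)}\big(1-e^{-\theta(z-y)}\big)\nu(\dd z)\leq\int_{(y,\infty)}(z-y)\nu(\dd z)\leq\ell_+\int_{(y,\infty)}\big(1-e^{-\theta(z-y)}\big)\nu(\dd z).
\]
\end{lem}

\begin{proof}
Let $\xi$ be exponentially distributed with mean $1/\theta$, with $\xi=0$ if $p=\infty$. The outer integrals equal $\E[\nub(y+\xi)]$. The middle one equals $N(y)=\E[N(y+\xi)]+\E[\nub(y+\xi)]/\theta$. Now use $m_-\nub\leq N\leq m_+\nub$.
\end{proof}

Here is the full version of Theorem~\ref{main1}.

\begin{thm}\label{full}
Assume that $m_+<\infty$. Let
\[
b=\inf\Big\{y\geq0:\rho_K(y)\geq\frac\mu q-m_+-\frac1\theta\Big\},
\]
and let $u$ be the function of Proposition~\ref{prop:u} for $\ell=\ell_+$. Then
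\begin{equation}\label{sandwich}
u-\delta u'\leq V_b\leq V\leq u\quad\text{on }[0,\infty).
\end{equation}
Consequently, $V(x)\leq V_b(x+\delta)$ for $x\geq0$, and $V(x)\leq V_b(x)+\delta$ for $x\geq b$.
\end{thm}

For $K=p=\infty$, the rule is to raise the barrier until $V_b(b)=\rho(b)$ reaches $\mu/q-m_+$. This is the Brownian identity $V_b(b)=\mu/q$ for the optimal barrier \cite{GS04}, corrected by one claim.

\begin{proof}
\emph{Upper bound.} Let $g=u$ on $[0,\infty)$ and $g(x)=\beta\ell_+e^{\theta x}$ for $x<0$. By \eqref{gen} and Lemma~\ref{lem:excess}, for almost every $x>0$,
\[
(\Gamma-q)(g-u)(x)=\beta\int_{(x,\infty)}\Big(z-x-\ell_+\big(1-e^{-\theta(z-x)}\big)\Big)\nu(\dd z)\leq0 .
\]
So $g$ is a supersolution. If $p<\infty$, then $g$ is continuous and $g'$ is locally of bounded variation, so $(\Gamma-q-p)g$ is a measure. It vanishes on $(-\infty,0)$ because $\psi(\theta)=p+q$, and it is nonpositive on $(0,\infty)$. Its mass at $0$ is $\frac{\sigma^2}2(u'(0)-\beta\theta\ell_+)$. This is nonpositive, since $\theta\ell_+\geq1$ and since $u'(0)=\beta$ when $\sigma>0$. Lemma~\ref{lem:verif} gives $V\leq u$.

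\emph{Lower bound.} We work under $\pi_b$ and let $D=-U_\tau\geq0$ on $\{\tau<\infty\}$. We have
\[
\E_x[e^{-q\tau}D]\geq\ell_-\E_x\big[e^{-q\tau}(1-e^{-\theta D})\big].
\]
Indeed, for a Cram\'er--Lundberg process, ruin is caused by a jump, and this follows from the compensation formula and Lemma~\ref{lem:excess}. In all other cases $\ell_-=1/\theta$ and the inequality holds pathwise.

Let $w=V_b(0)$. By the strong Markov property, the dividends paid after $\tau$ are worth $\E_x[e^{-q\tau}we^{-\theta D}]$. Comparing with Proposition~\ref{prop:u}(d), and setting $\eta=\beta\ell_--w$, we get
\begin{equation}\label{gap}
u(x)-V_b(x)=\E_x\big[e^{-q\tau}\big(\beta\ell_+-\beta D-we^{-\theta D}\big)\big]\leq\E_x\big[e^{-q\tau}\big(\beta\delta+\eta e^{-\theta D}\big)\big].
\end{equation}
If $p=\infty$ or $\eta\leq0$, the right-hand side is at most $\delta\beta\varphi_b(x)\leq\delta u'(x)$, as required.

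Suppose that $p<\infty$ and $\eta>0$. Since $u(0)-V_b(0)=\beta\delta+\eta>0$, inequality \eqref{gap} gives
\[
u(x)-V_b(x)\leq\big(u(0)-V_b(0)\big)\varphi_b(x),\qquad x\geq0 .
\]
Taking $x=0$ shows that $\varphi_b(0)=1$. So $X$ is not a Cram\'er--Lundberg process and $\ell_-=1/\theta$. The same inequality shows that $u-V_b$ attains its maximum over $[0,\infty)$ at $0$. By Proposition~\ref{prop:u}(b) and \eqref{slope}, we obtain $\beta=u'(0)\leq V_b'(0)\leq\theta w$. This means that $\eta\leq0$, a contradiction. Thus \eqref{sandwich} is proved.

Finally, by concavity,
\[
V(x)\leq u(x)\leq u(x+\delta)-\delta u'(x+\delta)\leq V_b(x+\delta),\qquad x\geq0 .
\]
The last assertion follows from \eqref{sandwich}, because $u'\leq1$ on $[b,\infty)$.
\end{proof}

\section{The fourth moment bound}\label{sec:fourth}

In this section and in the appendix, $K=p=\infty$. If $\nu=0$, Theorem~\ref{main2} follows from Theorem~\ref{full}. Otherwise, after a change of the units of money and time, we may assume that
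\begin{equation}\label{norm}
\sigma^2+\int z^2\nu(\dd z)=1,\qquad\int z^4\nu(\dd z)=1 .
\end{equation}
We must then bound the loss by an absolute constant. Set $R=\mu/q$. From \eqref{norm}, the Cauchy--Schwarz inequality and $(z-y)^+\leq z^4/(9y^3)$, we get, for $y>0$ and $0\leq k\leq4$,
\begin{equation}\label{tails}
\int z^3\nu(\dd z)\leq1,\qquad\int_{(y,\infty)}z^k\nu(\dd z)\leq y^{k-4},\qquad N(y)\leq\frac1{9y^3},\qquad N(y)^2\leq\nub(y).
\end{equation}
The last inequality also holds for $y=0$.

\begin{lem}\label{lem:deficit}
Let $M=\min(\mu^+,(\mu^+)^2)/q$. There is a nondecreasing and right-continuous function $g_0\colon\R\to[0,5+M]$ such that $(\Gamma-q)g_0+N\leq0$ on $(0,\infty)$.
\end{lem}

\begin{proof}
Let $g_1(y)=1-1/(y+3)$ for $y\geq-2$ and $g_1(y)=y+2$ for $y\leq-2$. Set $g_2=3g_1+2+M$ and $g_0=g_2\ind_{[0,\infty)}$. Fix $x>0$ and let $s=1/(x+3)\leq1/3$.

The function $g_1$ is concave, and $g_1''\leq-2s^3$ on $[x-2,x]$. By \eqref{tails}, $\sigma^2+\int_{(0,2]}z^2\nu(\dd z)\geq3/4$. Hence $\Gamma g_1(x)\leq\mu^+s^2-\frac34s^3$. Next, $y-g_2(-y)\leq4(y-2)^+$ for $y>0$, and $4N(x+2)\leq\frac32s^3$ by \eqref{tails}. Therefore
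\begin{align*}
(\Gamma-q)g_0(x)+N(x)&=(\Gamma-q)g_2(x)+\int_{(x,\infty)}\big(z-x-g_2(x-z)\big)\nu(\dd z)\\
&\leq3s\Big(\mu^+s-\frac{s^2}4\Big)-qM\leq0,
\end{align*}
because $\mu^+s-s^2/4\leq\min(\mu^+,(\mu^+)^2)$.
\end{proof}

\begin{lem}\label{lem:incr}
If $R\geq1$, $x\leq1/\Phi$ and $z\geq1$, then $W(x)-W(x-z)\leq45z$.
\end{lem}

\begin{proof}
For $0<\lambda\leq1$, convexity and \eqref{tails} give
\[
\psi(\Phi+\lambda)-q\geq\psi(\lambda)\geq\lambda^2/2-\lambda^3/6\geq\lambda^2/3 .
\]
The nondecreasing function $W_\Phi$ has Laplace transform $1/(\psi(\Phi+\lambda)-q)$. Taking $\lambda=1/y$, we obtain $W_\Phi(y)\leq3ey$ for $y\geq1$. Since $1/\Phi\geq R\geq1$, subadditivity yields
\[
W(x)-W(x-z)\leq e^{\Phi x}W_\Phi(z)+\Phi zW(1/\Phi)\leq6e^2z\leq45z .\qedhere
\]
\end{proof}

Set $R_0=5000^2$. The main case is that of a profitable company, for which we use the barrier proposed in \cite{APP07}.

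\begin{prop}\label{hard}
Assume that \eqref{norm} holds, that $R>R_0$ and that $\mu R>20$. Then $W'$ attains its minimum over $[0,\infty)$ at some point $a$, and $V-V_a\leq11\cdot454^2$ on $[0,\infty)$.
\end{prop}

The proof is postponed to Appendix~\ref{app}.

\begin{proof}[Proof of Theorem~\ref{main2}]
Suppose first that $R\leq R_0$. The function $g(x)=(x+R^+)\ind_{[0,\infty)}(x)$ satisfies $(\Gamma-q)g\leq N$ on $(0,\infty)$, so $g+g_0$ is a supersolution. By Lemma~\ref{lem:verif},
\[
V(x)\leq x+5+2R_0\leq V_0(x)+5+2R_0 .
\]

In view of Proposition~\ref{hard}, it remains to treat the case where $R>R_0$ and $\mu R\leq20$. Then $0<\mu\leq1/90$ and $M\leq20$. Apply Proposition~\ref{prop:u} with $\ell=0$. Since $u\leq0$ on $(-\infty,0]$, part (d) gives $V_b\geq u$. Moreover, $(\Gamma-q)u^+=(\Gamma-q)u+\beta N$ on $(0,\infty)$, so $u^++\beta g_0$ is a supersolution. Hence $V-V_b\leq25\beta$, and it suffices to bound $\beta$.

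As $\rho(b)\geq R>0$, the function $u$ is given by \eqref{uinf}, with $u'=\beta(Z-\mu W)$ on $(-\infty,b]$. Thus $\vartheta=-u''$ is a positive measure on $[0,b]$, it has mass $\beta-1$, and $\vartheta\leq\beta\mu\,\dd W$. On $(0,b)$, the equation $(\Gamma-q)u=0$ reads
\[
\frac{\sigma^2}2\vartheta+N*\vartheta=\mu u'-qu .
\]
The left-hand side is nonnegative, $u(0)=0$, and $u'\geq u'(b)=1$ on $[0,b]$. So $b\leq u(b)\leq R\leq1/\Phi$.

Now integrate the equation over $(0,b)$, noting that $\vartheta$ has no atom at $0$ if $\sigma>0$. Since $\sigma^2/2+\int_0^1N\geq\frac12-\frac1{18}=\frac49$, we get
\[
\tfrac49\,\vartheta\big((-\infty,b-1]\big)\leq\mu u(b)\leq20 .
\]
By Lemma~\ref{lem:incr}, we also have $\vartheta((b-1,b])\leq45\beta\mu\leq\beta/2$. Therefore $\beta-1\leq45+\beta/2$, that is, $\beta\leq92$.
\end{proof}

\section{Sharpness of the bounds}\label{sec:sharp}

We prove the two parts of Theorem~\ref{main3}, each with its own model. Here $K=p=\infty$, and \eqref{norm} is no longer assumed.

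\subsection{Cram\'er--Lundberg model with deterministic claims}

Let $X_t=X_0+(1+\mu)t-P_t$, where $P$ is a Poisson process with unit rate, so that $\delta=1$. Take $q=\mu^{7/4}$ and let $\mu\downarrow0$. Suppose that, for each $\mu$, some barrier $b=b_\mu$ satisfies $V(x)\leq V_b(x+\gamma)$ for all $x\geq0$, where $0\leq\gamma<\log2$.

We first bound $W'$ from below. Let $f$ be the uniform density on $[0,1)$. The renewal density $\omega=\sum_{n\geq1}f^{*n}$ is bounded, is at least $1$ on $[0,\infty)$, and tends to $2$ at infinity. Since $W'$ is nondecreasing in $q$, the Pollaczek--Khinchine formula gives
\[
W'\geq\sum_{n\geq1}(1+\mu)^{-n-1}f^{*n}.
\]
Let $B=2/\sqrt q$, so that $\mu B\to0$. Split the sum at $n=10B$ and use $f^{*n}(y)\leq y^{n-1}/(n-1)!$. This shows that $W'\geq\omega-o(1)$ uniformly on $[0,B]$. For small $\mu$ we have $\Phi\geq\sqrt q$, so $W'\geq\Phi W(B)\geq4-o(1)$ on $[B,\infty)$.

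Next, let $x=\mu/(2q)$ and use the barrier $x$. By Kolmogorov's inequality, $\tau\geq x^2/8$ with probability at least $1/2$. Also, $qx^2\to0$ and $\mu x^2\to\infty$. Integration by parts applied to $e^{-qt}U_t$ gives
\[
V(x)-x\geq\E_x\Big[\int_0^\tau e^{-qt}(\mu-qU_t)\dd t\Big]\geq\frac\mu2\,\E_x\Big[\int_0^\tau e^{-qt}\dd t\Big]\longrightarrow\infty .
\]
On the other hand, $V_b(x+\gamma)-x\leq\gamma+\rho(b)$, and $W(b)\leq e^{(1+q)b}$ by (W1) and (W2). Hence $b\to\infty$, and so $\liminf W'(b)\geq2$. But then
\[
\frac{1+\mu}{1+q}=V_0(0)\leq V(0)\leq V_b(\gamma)=\frac{W(\gamma)}{W'(b)}\leq\frac{e^\gamma}2+o(1),
\]
which is impossible. This proves part (1).

\subsection{Brownian risk model with rare claims}

Let $\alpha\downarrow0$ and $s=\alpha(1+\alpha)$. The Brownian motion with Laplace exponent $\lambda^2+\lambda$ has $s$-scale function
\[
W_0(x)=\frac{e^{\alpha x}-e^{-(1+\alpha)x}}{1+2\alpha},\qquad x\geq0 .
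\]
Its optimal barrier $a$ for the discount rate $s$ minimizes $W_0'$. We have $a\sim2\log(1/\alpha)$, $W_0'(a)\sim\alpha$ and $W_0(a)/W_0'(a)=1/s$. Moreover, uniformly for $t\in[0,2]$,
\begin{equation}\label{expansion}
\frac{W_0'(a+t)}{W_0'(a)}=\frac{(1+\alpha)e^{\alpha t}+\alpha e^{-(1+\alpha)t}}{1+2\alpha}=1+\alpha(t-1+e^{-t})+O(\alpha^2).
\end{equation}

Let $X$ be this Brownian motion minus claims of size $A=a+1$ arriving at rate $\varepsilon\in[0,5\alpha^2]$, and let $q=s-\varepsilon$. Then $\psi(\lambda)-q=\lambda^2+\lambda-s+\varepsilon e^{-\lambda A}$. Hence $\Phi\geq\alpha/2$ for small $\alpha$, and
\[
W(x)=\sum_{n\geq0}(-\varepsilon)^nW_0^{*(n+1)}(x-nA).
\]
In particular, $W=W_0$ on $[0,A]$. Set $H=W'/W_0'(a)-1$. By \eqref{expansion}, $\int_a^AH\geq\alpha/8$ for small $\alpha$.

For fixed $\alpha$, the function $H$ is jointly continuous in its argument and in $\varepsilon$. It tends to infinity uniformly in $\varepsilon$, because $W'\geq\Phi W$. So $\min_{[A,\infty)}H$ is continuous in $\varepsilon$. For $\varepsilon=0$, this minimum is equivalent to $\alpha/e$. For $\varepsilon=5\alpha^2$ it is negative, since $(W_0*W_0')(1)\to1-2/e$ and thus
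\[
H(A+1)/\alpha\longrightarrow1+e^{-2}-5(1-2/e)<0 .
\]
Choose $\varepsilon$ such that the minimum equals $\eta=\alpha^2/32$, and let $a'\geq A$ be a minimizer.

If $b\geq A$, then for small $\alpha$
\[
V(a)-V_b(a)\geq V_a(a)-V_b(a)\geq\frac\eta{s(1+\eta)}\geq\frac\alpha{40}.
\]
If $b<A$, then $V_b$ is the same function as in the Brownian model with discount rate $s$, so $V_b\leq V_a$. Furthermore,
\[
(1+\eta)V_{a'}(a')=\frac{W(a')}{W_0'(a)}=V_a(a')+\int_a^{a'}H(y)\dd y\geq V_a(a')+\frac\alpha8 ,
\]
and $\eta V_{a'}(a')\leq\eta/\Phi\leq\alpha/16$. Thus $V(a')-V_b(a')\geq\alpha/16$.

Every barrier therefore loses at least $\alpha/40$ for some initial capital. However, the variance of $X_1$ is at least $2$, and $(\int z^k\nu(\dd z))^{1/(k-2)}\leq(5\alpha^2A^k)^{1/(k-2)}=o(\alpha)$ when $2<k<4$. This proves part (2).

\appendix

\section{Proof of Proposition~\ref{hard}}\label{app}

\subsection*{Step 1: setting}
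Since $\mu\lambda\leq\psi(\lambda)\leq\mu\lambda+\lambda^2/2$ and $\mu R>1$, we have $R\leq1/\Phi\leq2R$. By (W2), $W'$ is lower semicontinuous on $[0,\infty)$ and tends to infinity, so it has a minimizer $a$. By (W4), $W(R)\leq e/\mu$, and hence
\begin{equation}\label{A1}
\frac1{W'(a)}\geq\frac R{W(R)}\geq\frac{\mu R}e>6 .
\end{equation}
As $\sigma\leq1$, it follows from (W1) that $a=0$ is possible only for a Cram\'er--Lundberg process. So, in all cases, $\rho_a=\rho(a)$ is positive, and $\nub(a)$ and $N(a)$ are finite.

Let $v=W/W'(a)$. Then $v'\geq1$ on $[0,\infty)$ and $v(a)=\rho_a$, so $a\leq\rho_a\leq1/\Phi$. Define $\Delta(t)=v(a+t)-V_a(a+t)$, which vanishes for $t\leq0$. By log-concavity,
\begin{equation}\label{A2}
0\leq\Delta'(t)\leq e^{t/\rho_a}-1,\qquad t\geq0 .
\end{equation}
For $z,t\geq0$, set
\[
I(z)=\rho_a-v(a-z)-z\wedge a,\qquad F(t)=\int_{(t,\infty)}I(z-t)\nu(\dd z),\qquad G=\rho_a-a .
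\]
The function $I$ is nonnegative, nondecreasing and left-continuous, and it equals $G$ on $(a,\infty)$. So $F$ is nonincreasing, and $F(0+)=F(0)\geq G\nub(a)$. By \eqref{gen}, for $t>0$,
\[
h(t):=(\Gamma-q)V_a(a+t)=\mu-q(\rho_a+t)+N(a+t)-F(t).
\]

\subsection*{Step 2: the equation at the barrier}
Since $(\Gamma-q)v=0$ on $(0,\infty)$, we have $(\Gamma-q)\Delta=-h$ on $(0,\infty)$. Integrating, and using \eqref{A2} at $0$, we obtain
\begin{equation}\label{A3}
\frac{\sigma^2}2\Delta'(t)+(N*\Delta')(t)+\mu\Delta(t)-q\int_0^t\Delta(y)\dd y=-\int_0^th(y)\dd y .
\end{equation}
The left-hand side is $o(t)$ as $t\downarrow0$. Indeed, $\Delta'(t)=O(t)$ by \eqref{A2}, and $N$ is integrable. If $\sigma>0$, then moreover $a>0$ and $W''(a)=0$ by (W3), so $\Delta'(t)=o(t)$. As $h(0+)$ exists in $[-\infty,\infty)$, it must be zero. Therefore
\begin{equation}\label{A4}
F(0)=\mu-q\rho_a+N(a),\qquad h(t)=F(0)-F(t)-qt-\int_a^{a+t}\nub(y)\dd y .
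\end{equation}

\subsection*{Step 3: $\rho_a$ is of order $R$}
Take $x=a$ in \eqref{once} and divide by $W'(a)$. Using $Z(a)\geq1$, the monotonicity of $I$, the normalization \eqref{norm} and the Cauchy--Schwarz inequality, we get
\[
\frac1{W'(a)}\leq\frac{\sigma^2}2+\int_0^\infty\big(y+I(y)\big)\nub(y)\dd y+\mu\rho_a\leq\frac12+\int zI(z)\nu(\dd z)+\mu\rho_a\leq\frac12+\sqrt{GF(0)}+\mu\rho_a .
\]
By \eqref{tails} and \eqref{A4},
\[
GN(a)^2\leq G\nub(a)\leq F(0)\leq\mu+N(a).
\]
If $N(a)\leq\mu$, then $GF(0)\leq2\mu\rho_a$. If $N(a)>\mu$, then $GN(a)\leq2$, and so $GF(0)\leq4$. In both cases, $1/W'(a)\leq3+2\mu\rho_a$. Combining this with \eqref{A1} and with $\rho_a\leq2R$ gives
\begin{equation}\label{A5}
\rho_a\geq\frac R{4e}\geq\frac R{11},\qquad\frac1{W'(a)}\leq5\mu R .
\end{equation}

\subsection*{Step 4: $h$ is nonpositive outside a short window}
Let $s=\sqrt R>5000$. By Lemma~\ref{lem:incr} and \eqref{A5}, $I(z)\leq225\mu Rz$ for $z\geq1$. Hence, by the fourth moment bound in \eqref{tails},
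\[
F(s)\leq225\mu R\int_{(s,\infty)}z\,\nu(\dd z)\leq\frac{225\mu R}{s^3}=225qs .
\]
For $t\leq R$, the left-hand side of \eqref{A3} is at least $(\mu-qt)\Delta(t)\geq0$. Thus $\int_0^{2s}h\leq0$. By \eqref{A4} and the monotonicity of $F$, this gives $s(F(0)-F(s))\leq2s^2(q+\nub(a))$. So
\[
F(0)\leq227qs+2s\nub(a).
\]
If $G\geq4s$, then $2s\nub(a)\leq G\nub(a)/2\leq F(0)/2$. If $G<4s$, then $a>R/11-4s\geq s$, and so $\nub(a)\leq s^{-4}=q/(\mu R)\leq q$. In both cases, $F(0)\leq qd$ with $d=454s$. By \eqref{A4}, we conclude that $h(t)\leq0$ for $t\geq d$.

\subsection*{Step 5: conclusion}
Define $g(x)=V_a(x)+\Delta\big((x-a)\wedge d\big)$. We check that $g$ is a supersolution. Clearly, $g'\geq1$ on $(0,\infty)$. Since $g=v$ on $(-\infty,a+d]$, we have $(\Gamma-q)g=0$ on $(0,a+d)$. On $(a+d,\infty)$, the nonnegative function $g-V_a$ is constant and equal to its maximum, so \eqref{gen} gives $(\Gamma-q)g(x)\leq h(x-a)\leq0$. Finally, near $a+d$, the distribution $(\Gamma-q)g$ is the derivative of the sum of $\frac{\sigma^2}2g'$ and a continuous function. As $g'$ can only jump downwards at $a+d$, there is no positive mass at that point.

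Lemma~\ref{lem:verif} now gives $V\leq g\leq V_a+\Delta(d)$. Since $s>5000$, we have $d\leq R/11\leq\rho_a$. By \eqref{A2} and \eqref{A5},
\[
\Delta(d)\leq\rho_a\Big(e^{d/\rho_a}-1-\frac d{\rho_a}\Big)\leq\frac{d^2}{\rho_a}\leq11\cdot454^2 ,
\]
which completes the proof. \qed

\end{document}
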